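\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{longtable}
\usepackage{tikz-cd}
\usepackage[title]{appendix}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\underline{Remark}}
\newtheorem{example}[theorem]{\underline{Example}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\R}{\mathbf R}
\newcommand{\A}{\mathcal A}
\newcommand{\Hn}{\mathcal H_\nu}
\newcommand{\Sn}{\mathcal S_\nu}
\newcommand{\I}{\mathsf I}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\e}{\epsilon}
\newcommand{\pt}{\partial}
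\newcommand{\pr}{\mathfrak p}

\begin{document}

\title{\bf\Large From Hamilton-Jacobi-Bellman Equations to Incompressible Flows:\\ the Brenier--Schr\"odinger Problem on Compact Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-0.5in}

\begin{abstract}
The Brenier--Schr\"odinger problem asks for the incompressible random motion that is closest in relative entropy to Brownian motion, given the joint law $\pi$ of its endpoints. Solutions were known to exist on homogeneous spaces and some of their quotients. We prove that on every compact connected Riemannian manifold, with Lipschitz or empty boundary, a solution exists if and only if $\pi$ has finite entropy. If the boundary is empty, or smooth and convex, we show that the minimal entropy in dimension $n$ and at viscosity $\nu$ is $\A(\pi)/\nu-\frac n2\log\frac1\nu+O(1)$, where $\A(\pi)$ is Brenier's least action. On closed manifolds a pressure exists, and it converges to Brenier's pressure at rate $\sqrt\nu$. To our knowledge both rates are new even on the torus. The proofs replace group translations by the Hamilton-Jacobi-Bellman equation and damped parallel displacement. They also rely on Shnirelman's inequality with the optimal exponent, which we establish for generalized flows on all these manifolds.
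\bigskip\\
\textbf{AMS 2020 Mathematics Subject Classification:} 49Q22, 58J65, 35F21, 76M30.\\
\textbf{Keywords and Phrases:} Brenier--Schr\"odinger problem, generalized incompressible flows, Hamilton-Jacobi-Bellman equations, damped parallel displacement, Shnirelman's inequality, small-noise limit.
\end{abstract}

\section{Introduction}

Since Arnold \cite{Arn66}, the motion of an ideal incompressible fluid has been understood as a geodesic in the group of volume-preserving diffeomorphisms. Shortest geodesics need not exist, and Brenier \cite{Bre89} therefore replaced flows of maps by probability measures on paths. One prescribes the joint law $\pi$ of the endpoints, requires the position to be uniformly distributed at every time, and minimizes the mean kinetic action. Incompressibility has a Lagrange multiplier, the pressure \cite{Bre93,AF09}.

Viscosity enters when the paths are made Brownian, an idea that goes back to Yasue \cite{Yas83}. The kinetic action then turns into a relative entropy, as it does in Schr\"odinger's problem \cite{Leo14}. Arnaudon, Cruzeiro, L\'eonard and Zambrini \cite{ACLZ20} formulated the resulting \emph{Brenier--Schr\"odinger problem} and related its regular solutions to the Navier--Stokes equation. Benamou, Carlier and Nenna \cite{BCN19} used the same regularization to compute Brenier's flows.

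Even the solvability of this problem has depended on symmetry. On the torus it has a solution exactly when $\pi$ has finite entropy \cite{ACLZ20}. Garc\'ia-Zelada and Huguet \cite{GH21} extended this criterion to homogeneous spaces and obtained some domains with boundary as quotients by reflection groups. The convergence to Brenier's problem as the viscosity vanishes \cite{BCN19,BM20} and the existence of a pressure \cite{Bar20} were proved on the torus. There, adding an independent Brownian bridge to an incompressible flow leaves it incompressible. On a disc, or on a surface of variable curvature, this operation is unavailable. This leaves three questions:

\begin{itemize}
\item Is finite entropy of $\pi$ sufficient for existence on an arbitrary compact manifold or domain?
\item Does the problem converge to Brenier's without any symmetry, and at what rate?
\item Does a pressure exist on a curved space, and how far is it from the inviscid one?
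\end{itemize}

Our proofs use two facts that also appear in the stochastic geometric mechanics of Huang and Zambrini \cite{HZ23}. They show that the action principle for diffusions on a Riemannian manifold is governed by the Hamilton-Jacobi-Bellman (HJB) equation, and that momenta along such diffusions are carried by \emph{damped} parallel displacement. Neither fact needs a group. We use the first to measure the action of a curve of probability measures by testing it against solutions of the HJB equation. We use the second to show that a heat kernel can be dragged along a path at essentially the classical cost of that path. Since the heat kernel is doubly stochastic, this preserves incompressibility.

Theorem \ref{thm-exist} answers the first question affirmatively. The second is answered by Theorem \ref{thm-main}. Write $m$ for the normalized volume and $\Hn(\pi)$ for the minimal entropy. If the boundary is empty, or smooth and convex, then for all $0<\nu\le1$ and all $\pi$ of finite entropy,
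\[
\tfrac12H(\pi|m\otimes m)-C\ \le\ \Hn(\pi)-\frac{\A(\pi)}\nu+\frac n2\log\frac1\nu\ \le\ H(\pi|m\otimes m)+C,
\]
with $C$ depending only on the manifold. For a smooth nonconvex boundary we obtain only the larger upper error $C\nu^{-1/2}$, which still gives convergence. Theorem \ref{thm-pressure} answers the third question on closed manifolds.

The lower bound requires an inviscid estimate of independent interest, $\A(\pi)\le C\int d(x,y)^2\,d\pi$ (Theorem \ref{thm-shn}). Shnirelman \cite{Shn94} proved such an inequality on the cube with a H\"older exponent. Schiffer and Zizza \cite{SZ24} reached the optimal exponent for diffeomorphisms of the cube in dimension at least three. Our version concerns generalized flows, holds in every dimension and on every manifold considered here, and has a different proof.

Several tools are borrowed. The dual description of a stochastic action belongs to the tradition of \cite{CL94,MT06}. Regularization by the heat flow appears in \cite{BM20,MTV23}, and the computation in Lemma \ref{lem-track} is of the kind used for Kuwada's duality \cite{Kuw10} and for log-Harnack inequalities \cite{Wan14}. Families of curves were extracted from a Poincar\'e inequality by duality in \cite{FO19}. Logarithmic terms in the entropic cost without incompressibility are studied in \cite{CPT23}.

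The results depend on one another as follows.
\begin{center}
\begin{tikzcd}[column sep=2.2em,row sep=1.6em]
\text{HJB equation}\arrow{r}\arrow{dr} & \text{Existence} & \\
\text{Damped displacement}\arrow{r} & \text{Upper bound}\arrow{r} & \text{Small-noise expansion}\arrow{d}\\
\text{Shnirelman's inequality}\arrow{r} & \text{Lower bound}\arrow{ur} & \text{Minimizers and pressure}
\end{tikzcd}
\end{center}

Chapter \ref{sec-2} states the two variational problems and collects estimates for the Wasserstein distance. Chapter \ref{sec-3} introduces the action of a curve of measures and proves existence. Chapter \ref{sec-4} is purely inviscid and contains Shnirelman's inequality. Chapter \ref{sec-5} treats the small-noise limit of the values, the minimizers and the pressure. Three standard lemmas on duality and superposition are proved in Appendix \ref{app}.

\subsection{List of main notations}

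\begin{longtable}{ll}
\hline
$M,\ n,\ d,\ m$ & The manifold, its dimension, length distance and normalized volume\\
$\langle f\rangle_{x,r}$ & Mean of $f$ over the ball $B(x,r)$\\
$T_s,\ p_s$ & Neumann heat semigroup $e^{s\Delta/2}$ and its kernel with respect to $m$\\
$\R^\nu$ & Law of stationary Brownian motion with generator $\frac\nu2\Delta$\\
$\P_t,\ \P_{st}$ & One-time and two-time marginals of a path measure $\P$\\
$H,\ \Ent(\mu),\ \I(\pi)$ & Relative entropy, $H(\mu|m)$ and $H(\pi|m\otimes m)$\\
$A[\gamma],\ A[\eta]$ & Kinetic action of a path, and its mean under a path measure\\
$\A(\pi),\ \Hn(\pi)$ & Values of Brenier's problem and of the Brenier--Schr\"odinger problem\\
$\Sn[\rho]$ & Stochastic action of a curve of measures\\
$W_2$ & Quadratic Wasserstein distance\\
$C$ & A constant depending only on $M$, unless stated otherwise\\
\hline
\end{longtable}

\section{Incompressible flows on manifolds}\label{sec-2}

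Throughout, $M$ is the closure of a connected, relatively compact open set with Lipschitz boundary in a smooth Riemannian manifold of dimension $n\ge1$. The boundary may be empty, in which case $M$ is called closed. We identify measures with their densities with respect to $m$. For Lipschitz $f$, $|\nabla f|$ denotes the local Lipschitz constant, which equals the norm of the gradient almost everywhere.

\subsection{The heat kernel}

The space $(M,d)$ is compact and geodesic. Bi-Lipschitz charts give, for all $x\in M$ and $r>0$,
\begin{equation}\label{VP}
C^{-1}(r\wedge1)^n\le m(B(x,r))\le C(r\wedge1)^n,\qquad
\big\langle|f-\langle f\rangle_{x,r}|\big\rangle_{x,r}\le Cr\,\langle|\nabla f|\rangle_{x,Cr}.
\end{equation}
We use two standard consequences. First, telescoping along dyadic balls \cite{HK00} gives, for Lipschitz $f$,
\begin{equation}\label{telescope}
|f(x)-f(y)|\le C\sum_{j\in\mathbb Z:\ 2^j\le Cd(x,y)}2^j\big(\langle|\nabla f|\rangle_{x,2^j}+\langle|\nabla f|\rangle_{y,2^j}\big).
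\end{equation}
Second, $T_s$ is a conservative Feller semigroup with a spectral gap. Its kernel is symmetric, continuous and strictly positive, and for each $c>2$ there is $C_c$ such that \cite{Stu95}
\begin{equation}\label{gauss}
p_s(x,y)\le C_c\,s^{-n/2}\exp\Big(-\frac{d(x,y)^2}{cs}\Big),\qquad0<s\le1.
\end{equation}

\subsection{The two variational problems}

Let $X$ be the coordinate process on $C([0,1],M)$. Put $A[\gamma]=\frac12\int|\dot\gamma_t|^2dt$, with the value $+\infty$ if $\gamma$ is not absolutely continuous.

\begin{definition}[Incompressible flows]
A probability measure $\pi$ on $M\times M$ is \emph{doubly stochastic} if both marginals equal $m$. An \emph{incompressible flow with endpoints $\pi$} is a probability measure $\P$ on $C([0,1],M)$ with $\P_{01}=\pi$ and $\P_t=m$ for all $t$. Brenier's problem and the Brenier--Schr\"odinger problem are, respectively,
\[
\A(\pi)=\inf A[\P],\qquad\Hn(\pi)=\inf H(\P|\R^\nu),
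\]
where both infima are over incompressible flows with endpoints $\pi$. A \emph{solution} is a minimizer of finite cost.
\end{definition}

Both functionals are convex and have weakly compact sublevel sets. Hence each problem has a solution as soon as its value is finite. For the second problem the solution is unique, by strict convexity. On a closed manifold, Girsanov's theorem identifies $\nu H(\P|\R^\nu)$ with the stochastic action $\frac12\E\int|D_\nabla X|^2dt$ of \cite[Section 7.2]{HZ23}, where $D_\nabla X$ is the mean derivative.

We will often concatenate flows, by sampling each piece conditionally on its endpoints. Rescaling a time interval of length $\ell$ to $[0,1]$ multiplies $A$ by $\ell$. We will also use the entropy inequality
\begin{equation}\label{DV}
\int\Phi\,d\P\le H(\P|\R)+\log\int e^\Phi\,d\R .
\end{equation}

\subsection{The Hamilton-Jacobi equation and the Wasserstein distance}

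For Lipschitz $w$, let $\xi_r(x)=\max_y[w(y)-d(x,y)^2/2r]$ and $\xi_0=w$. This function is Lipschitz in $(r,x)$, and the Hopf--Lax formula and Kantorovich duality \cite{Vil09} give
\begin{equation}\label{HJ}
\pt_r\xi\ge\tfrac12|\nabla\xi|^2\quad\text{a.e.},\qquad
\frac{W_2^2(\mu,\mu')}{2\tau}=\sup_w\Big(\int w\,d\mu'-\int\xi_\tau\,d\mu\Big).
\end{equation}
Both parts of the next lemma are known in other settings \cite{Pey18,GLR17}. We include proofs that allow a rough boundary.

\begin{lemma}\label{lem-W}
(i). Let $\mu,\mu'$ be probability measures with bounded densities that are at least $\frac12$. If $|\int f\,d(\mu-\mu')|\le N\|\nabla f\|_{L^2(m)}$ for all Lipschitz $f$, then $W_2(\mu,\mu')\le\sqrt2N$.

(ii). If a probability measure $\sigma$ on $M\times M$ has marginals $\mu,\mu'$, then
\[
H(\sigma|\R^\nu_{0\tau})\ge\frac{W_2^2(\mu,\mu')}{2\nu\tau}+\frac12\Ent(\mu)+\frac12\Ent(\mu').
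\]
\end{lemma}

\begin{proof}
(i). For $\mu_r=\mu'+r(\mu-\mu')$, we have $\frac d{dr}\int\xi_r\,d\mu_r\ge\frac14\|\nabla\xi_r\|_2^2-N\|\nabla\xi_r\|_2\ge-N^2$. Integrate over $[0,1]$ and use \eqref{HJ}.

(ii). We may assume that the left side is finite, so that $\mu,\mu'$ have densities of finite entropy. Let $h_r=T_{\nu r}(\sqrt{\mu'}e^{w/\nu})$. As in the integral maximum principle \cite{Gri94},
\[
\frac d{dr}\int h_r^2e^{-2\xi_r/\nu}dm=\int e^{-2\xi/\nu}\Big(-\nu|\nabla h|^2+2h\langle\nabla h,\nabla\xi\rangle-\frac2\nu h^2\pt_r\xi\Big)dm\le0
\]
by \eqref{HJ}. The integral equals $1$ at $r=0$. By the Cauchy--Schwarz inequality, $\int\sqrt\mu\,e^{-\xi_\tau/\nu}h_\tau\,dm\le1$. This says that $\int e^\Phi d\R^\nu_{0\tau}\le1$ for
\[
\Phi(x,y)=\tfrac12\log\mu(x)+\tfrac12\log\mu'(y)+\big(w(y)-\xi_\tau(x)\big)/\nu.
\]
Apply \eqref{DV} and take the supremum over $w$.
\end{proof}

\section{Stochastic action and Hamilton-Jacobi-Bellman equations}\label{sec-3}

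In this chapter we build flows of finite entropy without writing down their drifts. We prescribe a curve of one-time distributions for each particle and let duality supply the path measure.

\subsection{The action of a curve of measures}

For $G\in C(M)$ and $r<t$, the function $S_r=\log T_{\nu(t-r)}e^G$ solves the HJB equation
\begin{equation}\label{HJB}
\pt_rS+\frac\nu2\Delta S+\frac\nu2|\nabla S|^2=0,\qquad S_t=G,
\end{equation}
with Neumann boundary condition. Up to the normalization of $S$, this is the equation that \cite[Section 7.3]{HZ23} associates with the free Lagrangian.

\begin{definition}[Stochastic action]
Let $\rho=(\rho_t)$ be a weakly continuous curve of probability measures on a compact time interval. We set
\[
\Sn[\rho]=\sup\sum_k\Big(\int G_k\,d\rho_{t_k}-\int\log T_{\nu(t_k-t_{k-1})}e^{G_k}\,d\rho_{t_{k-1}}\Big),
\]
where the supremum is over all partitions $(t_k)$ of the interval and all $G_k\in C(M)$.
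\end{definition}

Each term is an increment of $r\mapsto\int S_r\,d\rho_r$ for a solution of \eqref{HJB}, so it can be split at any intermediate time. Hence $\Sn$ is additive over time intervals. It is also convex in $\rho$. We estimate it for two kinds of curves.

\begin{lemma}\label{lem-source}
Suppose that, in the open time interval, $\rho_t$ is a positive, continuous, locally bounded density in the domain of the Neumann Laplacian, and is locally Lipschitz in $t$ with values in $L^2(m)$. Put $f_t=\pt_t\rho_t-\frac\nu2\Delta\rho_t$. Then
\[
\Sn[\rho]\le\frac C\nu\int\frac{\|f_t\|_2^2}{\min\rho_t}\,dt.
\]
\end{lemma}

\begin{proof}
Let $S=\log u$ solve \eqref{HJB}, so that $\pt_ru=-\frac\nu2\Delta u$. Since $u$ is bounded above and below, both $S$ and $\rho/u$ lie in $H^1(M)$. Therefore
\[
\frac d{dr}\int S\rho\,dm=\frac\nu2\int\Big(\big\langle\nabla u,\nabla\tfrac\rho u\big\rangle-\langle\nabla S,\nabla\rho\rangle\Big)dm+\int Sf\,dm=-\frac\nu2\int|\nabla S|^2\rho\,dm+\int Sf\,dm.
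\]
As $f$ has mean zero, the last integral is at most $C\|f\|_2\|\nabla S\|_2$. Maximize over $\|\nabla S\|_2$ and integrate. The function $r\mapsto\int S_r\,d\rho_r$ is continuous up to the endpoints, by the Feller property.
\end{proof}

For the second kind of curve, assume that $\pt M$ is smooth or empty. On a closed manifold, the differential of a solution of the backward heat equation has zero damped mean covariant derivative along Brownian motion \cite[Sections 7.1 and 7.4.2]{HZ23}. Thus $dT_sf$ is the expectation of $df$ transported back by damped parallel displacement. In the presence of a boundary the damping also involves the boundary local time $\ell$, and one has \cite{Hsu02,Wan14}
\begin{equation}\label{damped}
|\nabla T_sf|(x)\le\E_x\big[|\nabla f|(B_s)\,e^{Ks+\beta\ell_s}\big],\qquad f\in C^1(M).
\end{equation}
Here $B$ is reflected Brownian motion, $K,\beta\ge0$ depend only on $M$, and $\beta=0$ if the boundary is empty or convex. It follows that, for $s\le\nu\le1$,
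\begin{equation}\label{kappa}
|\nabla T_sf|^2\le\kappa_\nu T_s|\nabla f|^2,\qquad
\kappa_\nu=\begin{cases}1+C\nu,&\pt M\text{ empty or convex},\\1+C\sqrt\nu,&\text{otherwise}.\end{cases}
\end{equation}
Indeed, by the Cauchy--Schwarz inequality it suffices to know that $\E_xe^{2\beta\ell_s}\le1+C\sqrt s$. Apply It\^o's formula to $\sqrt s\,\psi(d(\cdot,\pt M)/\sqrt s)$, where $\psi$ is smooth, $\psi'(0)=1$, and $\psi$ is constant outside a small neighborhood of $0$. This gives $\ell_s\le C\sqrt s+|N_s|$ for a martingale $N$ with $[N]_s\le Cs$, and the bound follows.

\begin{lemma}[Dragging the heat kernel]\label{lem-track}
Let $\pt M$ be smooth or empty and $\nu\le1$. Let $\gamma$ be a path on $[0,t_*]$, with $t_*\le1$. Then the curve $\rho_t=p_{\nu t}(\gamma_t,\cdot)$, $\rho_0=\delta_{\gamma_0}$, satisfies $\Sn[\rho]\le\kappa_\nu A[\gamma]/\nu$.
\end{lemma}

\begin{proof}
A solution of \eqref{HJB} is smooth before its terminal time and satisfies the Neumann condition. We have $\int S_r\,d\rho_r=T_{\nu r}S_r(\gamma_r)$. By \eqref{HJB} and \eqref{kappa}, for almost every $r$,
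\[
\frac d{dr}T_{\nu r}S_r(\gamma_r)=-\frac\nu2T_{\nu r}|\nabla S_r|^2(\gamma_r)+\langle\nabla T_{\nu r}S_r,\dot\gamma_r\rangle\le\frac{\kappa_\nu}{2\nu}|\dot\gamma_r|^2.\qedhere
\]
\end{proof}

\subsection{From curves of measures to path measures}

A particle with prescribed endpoints is described by two curves, one issued from each endpoint, which meet at time $\frac12$.

\begin{proposition}\label{prop-glue}
Let $\pi$ be doubly stochastic with $\I(\pi)<\infty$. Let $\rho^-,\rho^+$ be random weakly continuous curves on $[0,\frac12]$ with $\rho_0^-=\delta_x$ and $\rho_0^+=\delta_y$, where $(x,y)$ has law $\pi$. Suppose that almost surely $\rho^-_{1/2}=\rho^+_{1/2}=:g$ is a positive continuous density and
\[
\Sn[\rho^-]+\Sn[\rho^+]-\Ent(g)\le a
\]
for an integrable random variable $a$. Then there is a path measure $\P$ with
\[
\P_{01}=\pi,\qquad\P_t=\E\rho^-_t,\quad\P_{1-t}=\E\rho^+_t\quad(0\le t\le\tfrac12),\qquad H(\P|\R^\nu)\le\I(\pi)+\E a.
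\]
\end{proposition}

\begin{proof}
Let $\mu_t$ denote the required marginals. Fix finitely many times $t_k\in(0,1)\setminus\{\frac12\}$ and functions $F_k\in C(M)$. Let $t_1<\dots<t_l$ be those times that are less than $\frac12$. Denote by $K^-(x,z)$ the kernel of
\[
T_{\nu t_1}e^{F_1}T_{\nu(t_2-t_1)}\cdots e^{F_l}T_{\nu(1/2-t_l)},
\]
and put $\Sigma^-=\sum_{k\le l}\int F_k\,d\rho^-_{t_k}$. Define $K^+(y,z)$ and $\Sigma^+$ in the same way, after reversing time. Both kernels are continuous and positive.

In the definition of $\Sn[\rho^-]$, take the partition $0,t_1,\dots,t_l,t_{l+1}$, where in this paragraph $t_{l+1}$ stands for $\frac12$. Choose $G_{l+1}=G$ and $G_k=F_k+\log T_{\nu(t_{k+1}-t_k)}e^{G_{k+1}}$. The sum telescopes to
\[
\int Gg\,dm+\Sigma^--\log\int K^-(x,z)e^{G(z)}\,dm(z)\le\Sn[\rho^-].
\]
The choice $G=\log(g/K^-(x,\cdot))$ gives $\int g\log K^-(x,\cdot)\,dm\ge\Ent(g)+\Sigma^--\Sn[\rho^-]$. The same holds for $K^+$.

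Set $K(x,y)=\int K^-(x,z)K^+(y,z)\,dm(z)$. By Jensen's inequality,
\[
\log K(x,y)\ge\int g\log\frac{K^-(x,\cdot)K^+(y,\cdot)}g\,dm\ge\Sigma^-+\Sigma^+-a.
\]
For $\phi\in C(M\times M)$, the reversibility of $\R^\nu$ and \eqref{DV} now yield
\begin{align*}
\log\E_{\R^\nu}e^{\phi(X_0,X_1)+\sum_kF_k(X_{t_k})}&=\log\iint e^\phi K\,dm\,dm\ge\int(\phi+\log K)\,d\pi-\I(\pi)\\
&\ge\int\phi\,d\pi+\sum_k\int F_k\,d\mu_{t_k}-\E a-\I(\pi).
\end{align*}
Lemma \ref{app-ent} gives the result.
\end{proof}

\subsection{Existence}

\begin{theorem}[Existence]\label{thm-exist}
Let $\nu>0$ and let $\pi$ be doubly stochastic. The Brenier--Schr\"odinger problem on $M$ has a solution if and only if $\I(\pi)<\infty$. In that case the solution is unique, and $|\Hn(\pi)-\I(\pi)|\le C_\nu$ with $C_\nu$ depending only on $M$ and $\nu$.
\end{theorem}

\begin{proof}
Every flow with endpoints $\pi$ satisfies $H(\P|\R^\nu)\ge H(\pi|\R^\nu_{01})\ge\I(\pi)-\log\max p_\nu$. This proves necessity.

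Conversely, take a smooth $\chi:[0,\frac12]\to[0,1]$ with $\chi=1$ on $[0,\frac14]$ and $\chi(\frac12)=0$. Put
\[
\rho^x_t=\chi(t)\,p_{\nu t}(x,\cdot)+1-\chi(t).
\]
This curve joins $\delta_x$ to $m$. Its source term $f_t=\chi'(t)(p_{\nu t}(x,\cdot)-1)$ vanishes for $t\le\frac14$. For $t\ge\frac14$, $f_t$ is bounded and $\rho_t^x$ is bounded below, uniformly in $x$. Lemma \ref{lem-source} gives $\Sn[\rho^x]\le C_\nu$.

By the symmetry of the heat kernel, $\int\rho^x_t\,dm(x)=m$. So Proposition \ref{prop-glue}, applied to $\rho^-=\rho^x$ and $\rho^+=\rho^y$, produces an incompressible flow of entropy at most $\I(\pi)+2C_\nu$.
\end{proof}

\begin{remark}
The theorem covers every closed manifold, the Euclidean ball, and every polygon, convex or not. Its proof gives no useful control of $C_\nu$ as $\nu\to0$. That requires the next two chapters.
\end{remark}

\section{Shnirelman's inequality}\label{sec-4}

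Moving each particle along a geodesic costs $\frac12\int d^2\,d\pi$, but may compress the fluid. We show that incompressibility increases this cost by at most a constant factor. The first step bounds the density and the second makes it exactly one.

\subsection{Flows of bounded density}

For a continuous function $q\ge0$, let
\[
c_q(x,y)=\min\Big\{A[\gamma]+\int_0^1q(\gamma_t)\,dt:\ \gamma_0=x,\ \gamma_1=y\Big\}.
\]

\begin{lemma}\label{lem-cq}
There is a Borel function $U\ge0$ such that $\int U\,dm\le C\int q\,dm$ and
\[
c_q(x,y)\le C\big(d(x,y)^2+U(x)+U(y)\big)+q(y).
\]
\end{lemma}

\begin{proof}
Write $q_r(x)=\langle q\rangle_{x,r}$. Let $r(x)$ be the largest $r\in2^{\mathbb Z}$ with $q_r(x)\ge r^2$, or $0$ if there is none. Define
\[
U(x)=\sum_{2^j\le r(x)}2^j\sqrt{q_{2^j}(x)}.
\]

Going through the dyadic radii in decreasing order, select a maximal disjoint family $B_i=B(x_i,r_i)$ among the balls $B(x,r(x))$. Each $x$ with $r(x)>0$ then lies in some $B(x_i,2r_i)$ with $r_i\ge r(x)$. The definition of $r_i=r(x_i)$ gives $q_{4r_i}(x_i)<16r_i^2$. For $r\le r_i$, Fubini's theorem and \eqref{VP} therefore imply
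\[
\int_{B(x_i,2r_i)}q_r\,dm\le C\int_{B(x_i,4r_i)}q\,dm\le Cr_i^2\,m(B_i).
\]
By the Cauchy--Schwarz inequality and $q_{r_i}(x_i)\ge r_i^2$,
\[
\int U\,dm\le C\sum_i\sum_{2^j\le r_i}2^jr_i\,m(B_i)\le C\sum_ir_i^2\,m(B_i)\le C\sum_i\int_{B_i}q\,dm\le C\int q\,dm.
\]

The bound on $c_q$ is clear for $x=y$. For $x\ne y$, put $E=d(x,y)^2+U(x)+U(y)$ and $g=\lambda+\sqrt q$, where $\lambda>0$ is to be chosen. Let $f(z)$ be the infimum of $\int g\,ds$ over rectifiable curves from $x$ to $z$. Then $f$ is Lipschitz and $|\nabla f|\le g$.

We have $\langle\sqrt q\rangle_{z,2^j}\le\sqrt{q_{2^j}(z)}$, and the right side is less than $2^j$ when $2^j>r(z)$. So \eqref{telescope} gives $f(y)\le C(\lambda d(x,y)+E)$. Take $\lambda=C'\sqrt E$, with $C'$ so large that this bound is less than $\lambda^2$.

Choose a curve from $x$ to $y$ with $\int g\,ds\le\lambda^2$, and run through it at speed $g$. This takes time $\int g^{-1}ds\le\lambda^{-2}\int g\,ds\le1$. Since $q\le g^2$, it costs at most $\frac32\int g^2dt=\frac32\int g\,ds\le\frac32\lambda^2$. Resting at $y$ for the remaining time costs at most $q(y)$.
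\end{proof}

If $\pi$ is doubly stochastic, the lemma gives $\int c_q\,d\pi\le C\int d^2\,d\pi+\Lambda\int q\,dm$ for an integer $\Lambda\ge1$ depending only on $M$. By Lemma \ref{app-dens}, there is a path measure $\eta$ with
\begin{equation}\label{bounded}
\eta_{01}=\pi,\qquad\bar\eta:=\int_0^1\eta_t\,dt\le\Lambda m,\qquad A[\eta]\le C\int d^2\,d\pi.
\end{equation}

\subsection{Restoring incompressibility}

We let a small fraction of the fluid travel at a time, while the rest makes room for it. The density of the traveling fraction will be symmetric in time. This allows all other particles to retrace their paths exactly.

\begin{theorem}[Shnirelman's inequality]\label{thm-shn}
There is $C_0$, depending only on $M$, such that for every doubly stochastic $\pi$,
\[
\frac12\int d^2\,d\pi\le\A(\pi)\le C_0\int d^2\,d\pi.
\]
\end{theorem}

\begin{proof}
The first inequality is immediate. For the second, let $\gamma$ have the law $\eta$ of \eqref{bounded}, and let $u$ be independent of $\gamma$ and uniform on $(0,1)$. For $t\in[0,1]$ put
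\[
s^-_t=(1-u/t^2)_+,\qquad s^+_t=\min\{1,(1-u)/t^2\},
\]
with $s_0^-=0$ and $s^+_0=1$. Then $s_1^-=s_1^+=1-u$. With probability $1-t^2$, $s_t^\pm$ still has its initial value, and otherwise it is uniform on $(0,1)$. Since $\gamma_0$ and $\gamma_1$ have law $m$, both $\gamma(s_t^-)$ and $\gamma(s^+_t)$ have law
\[
\sigma_t=(1-t^2)m+t^2\bar\eta\le\Lambda m.
\]
Moreover $|\dot s^\pm_t|\le2/t$, so $\E A[\gamma\circ s^\pm]\le4A[\eta]$. Following $\gamma\circ s^-$, and then $\gamma\circ s^+$ backward, gives a \emph{journey} from $\gamma_0$ to $\gamma_1$ of duration $2$. At times $t$ and $2-t$ its law is $\sigma_t$.

Let $L=2\Lambda$ and $\beta_t=(Lm-\sigma_t)/(L-1)$. These are probability measures with bounded densities that are at least $\frac12$, and $\beta_0=m$. For Lipschitz $f$,
\[
\Big|\int f\,d(\bar\eta-m)\Big|\le\E\int_0^1|\nabla f|(\gamma_s)\,|\dot\gamma_s|\,ds\le\sqrt{2\Lambda A[\eta]}\,\|\nabla f\|_2.
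\]
Lemma \ref{lem-W}.(i) gives $W_2(\beta_s,\beta_t)\le C\sqrt{A[\eta]}\,|t-s|$. By Lemma \ref{app-sup}, there is a random path with marginals $\beta_t$ and mean action at most $CA[\eta]$. Following this path and then retracing it gives a \emph{loop} of duration $2$. At times $t$ and $2-t$ its law is $\beta_t$.

Divide $[0,2L]$ into $L$ slots of length $2$. Choose one slot uniformly at random, independently of $(\gamma,u)$. During that slot the particle makes its journey. During each earlier slot it performs a loop conditioned to start at $\gamma_0$, and during each later slot a loop conditioned to start at $\gamma_1$.

Given the chosen slot, $\gamma_0$ and $\gamma_1$ have law $m$. Hence the law of the particle at any time is $\frac1L\sigma_t+\frac{L-1}L\beta_t=m$, for the appropriate $t$. Its endpoints have law $\pi$ and its mean action is at most $CA[\eta]$. Rescale time to $[0,1]$ and use \eqref{bounded}.
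\end{proof}

\begin{corollary}\label{cor-lip}
For doubly stochastic $\pi,\pi'$, we have $\A(\pi)\le C$ and $|\sqrt{\A(\pi)}-\sqrt{\A(\pi')}|\le CW_2(\pi,\pi')$.
\end{corollary}

\begin{proof}
The first bound holds because $M$ is compact. Couple $(x,y)\sim\pi$ and $(x',y')\sim\pi'$ optimally. The laws $\pi_1$ of $(x',x)$ and $\pi_2$ of $(y,y')$ are doubly stochastic. Concatenate flows for $\pi_1,\pi,\pi_2$ and optimize their durations. This gives $\sqrt{\A(\pi')}\le\sqrt{\A(\pi_1)}+\sqrt{\A(\pi)}+\sqrt{\A(\pi_2)}$. Now apply Theorem \ref{thm-shn} to $\pi_1$ and $\pi_2$, and exchange the roles of $\pi$ and $\pi'$.
\end{proof}

\section{Small-noise limits}\label{sec-5}

In this chapter $0<\nu\le1$, and $\theta(t)=\min\{t,1-t\}$.

\subsection{Expansion of the minimal entropy}

The first proposition turns an inviscid flow into a viscous one. We state it for general marginals, because this is needed for the pressure.

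\begin{proposition}\label{prop-upper}
Let $\pt M$ be smooth or empty. Let $\eta$ be a path measure with $A[\eta]<\infty$, such that $\pi=\eta_{01}$ is doubly stochastic and $\I(\pi)<\infty$. Then there is $\P$ with $\P_{01}=\pi$, $\P_t=\eta_tT_{\nu\theta(t)}$ for all $t$, and
\[
H(\P|\R^\nu)\le\frac{\kappa_\nu}\nu A[\eta]-\frac n2\log\frac1\nu+\I(\pi)+C.
\]
\end{proposition}

\begin{proof}
For $\gamma\sim\eta$, take $\rho_t^-=p_{\nu t}(\gamma_t,\cdot)$ and $\rho^+_t=p_{\nu t}(\gamma_{1-t},\cdot)$. Lemma \ref{lem-track} gives $\Sn[\rho^-]+\Sn[\rho^+]\le\kappa_\nu A[\gamma]/\nu$. The two curves meet at $g=p_{\nu/2}(z,\cdot)$, where $z=\gamma_{1/2}$. By \eqref{DV}, \eqref{VP} and \eqref{gauss},
\[
\Ent(g)\ge-\int\frac{d(z,\cdot)^2}\nu\,g\,dm-\log\int e^{-d(z,\cdot)^2/\nu}\,dm\ge\frac n2\log\frac1\nu-C.
\]
Apply Proposition \ref{prop-glue}.
\end{proof}

In the opposite direction, we remove the noise from a viscous flow after conditioning on the starting point. Near $t=0$ this would cost an infinite action. We therefore replace an initial layer of duration $\nu/2$ by the flow of Theorem \ref{thm-shn}.

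\begin{proposition}\label{prop-lower}
Every incompressible flow $\P$ with endpoints $\pi$ satisfies
\[
H(\P|\R^\nu)\ge\frac{\A(\pi)}\nu-\frac n2\log\frac1\nu+\frac12\I(\pi)-C.
\]
\end{proposition}

\begin{proof}
Assume that $H(\P|\R^\nu)<\infty$. Then $\I(\P_{0t})<\infty$ for all $t>0$. Put
\[
\e=\nu/2,\qquad h=H(\P_{0\e}|\R^\nu_{0\e}),\qquad D=\E_\P\,d(X_0,X_\e)^2,
\]
and let $\P^a$ be the law of $X$ given $X_0=a$. Consider a partition $\e=t_0<\dots<t_N=1$ with constant step $\tau$.

Apply the chain rule for entropy to $(X_0,X_{t_0},\dots,X_{t_N})$. By convexity and the Markov property of $\R^\nu$, the conditional entropy of $X_{t_{k+1}}$ can only decrease if we condition on $(X_0,X_{t_k})$ alone. Together with Lemma \ref{lem-W}.(ii), this gives
\begin{align*}
H(\P|\R^\nu)&\ge h+\sum_k\int\Big(H(\P^a_{t_kt_{k+1}}|\R^\nu_{0\tau})-\Ent(\P^a_{t_k})\Big)dm(a)\\
&\ge h+\sum_k\int\frac{W_2^2(\P^a_{t_k},\P^a_{t_{k+1}})}{2\nu\tau}\,dm(a)+\frac12\I(\pi)-\frac12\I(\P_{0\e}).
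\end{align*}
By \eqref{gauss} with $c=3$,
\[
\I(\P_{0\e})=h+\E_\P\log p_{\nu\e}(X_0,X_\e)\le h+n\log\frac1\nu+C-\frac D{3\nu\e}.
\]
Since $h\ge0$, we obtain for every such partition
\[
\sum_k\int\frac{W_2^2(\P^a_{t_k},\P^a_{t_{k+1}})}{2\tau}\,dm(a)\le E-\frac D{6\e},\qquad
E:=\nu\Big(H(\P|\R^\nu)-\frac12\I(\pi)+\frac n2\log\frac1\nu+C\Big).
\]

Lemma \ref{app-sup} provides a random pair $(a,\omega)$, where $\omega$ is a path on $[\e,1]$, such that $(a,\omega_t)\sim\P_{0t}$ for all $t$ and $\E A[\omega]\le E-D/6\e$. In particular $\omega_t\sim m$ and $(a,\omega_1)\sim\pi$.

By Theorem \ref{thm-shn}, there is an incompressible flow with endpoints $\P_{0\e}$, on an interval of length $6C_0\e$, whose action is at most $D/6\e$. Use it to join $a$ to $\omega_\e$, and then follow $\omega$. The result is incompressible, has endpoints $\pi$, lasts at most $1+6C_0\e$, and has action at most $E$. Hence $\A(\pi)\le(1+6C_0\e)E$. As $\A(\pi)\le C$, it follows that $E\ge\A(\pi)-C\nu$.
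\end{proof}

\begin{theorem}[Small-noise expansion]\label{thm-main}
Let $\pi$ be doubly stochastic with $\I(\pi)<\infty$, and let $0<\nu\le1$. If $\pt M$ is empty, or smooth and convex, then
\[
\frac12\I(\pi)-C\le\Hn(\pi)-\frac{\A(\pi)}\nu+\frac n2\log\frac1\nu\le\I(\pi)+C.
\]
The lower bound holds for every Lipschitz boundary. The upper bound holds for every smooth boundary if $C$ is replaced by $C\nu^{-1/2}$.
\end{theorem}

\begin{proof}
The lower bound is Proposition \ref{prop-lower}. For the upper bound, apply Proposition \ref{prop-upper} to a solution $\eta$ of Brenier's problem. The resulting $\P$ is incompressible, because $mT_s=m$. Conclude with \eqref{kappa} and $\A(\pi)\le C$.
\end{proof}

Without the incompressibility constraint, the minimal entropy would be $H(\pi|\R^\nu_{01})$. The following viscous form of Shnirelman's inequality compares the two values uniformly in $\nu$.

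\begin{corollary}
If $\pt M$ is smooth or empty, then $H(\pi|\R^\nu_{01})\le\Hn(\pi)\le C\big(1+H(\pi|\R^\nu_{01})\big)$.
\end{corollary}

\begin{proof}
Let $h=H(\pi|\R^\nu_{01})<\infty$. By \eqref{gauss}, $\I(\pi)\le h+\frac n2\log\frac1\nu+C$. By \eqref{DV} with $\Phi=d^2/4\nu$, $\int d^2\,d\pi\le4\nu(h+C)$. Combine Proposition \ref{prop-upper} with Theorem \ref{thm-shn}.
\end{proof}

\subsection{Convergence of minimizers}

\begin{corollary}\label{cor-conv}
Let $\pt M$ be smooth or empty. Suppose that $\pi_\nu$ are doubly stochastic, $\pi_\nu\to\pi$ weakly and $\nu\I(\pi_\nu)\to0$ as $\nu\to0$. Then $\nu\Hn(\pi_\nu)\to\A(\pi)$. The corresponding solutions $\P^\nu$ are tight as $\nu\to0$, and each limit point solves Brenier's problem with endpoints $\pi$.
\end{corollary}

\begin{proof}
The values converge by Theorem \ref{thm-main} and Corollary \ref{cor-lip}. Let
\[
\Xi=\int_0^1\!\!\int_0^1\exp\frac{d(X_s,X_t)^2}{4\nu|t-s|}\,ds\,dt\ \ge1.
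\]
By \eqref{gauss}, $\E_{\R^\nu}\Xi\le C$. So \eqref{DV} shows that $\nu\,\E_{\P^\nu}\log\Xi$ stays bounded. The Garsia--Rodemich--Rumsey inequality \cite{GRR70},
\[
d(X_s,X_t)\le C\int_0^{|t-s|}\sqrt{\nu\log(1+4\Xi/u^2)}\,\frac{du}{\sqrt u},
\]
now gives tightness.

A limit point $\P$ is incompressible and has endpoints $\pi$. For a uniform partition of $[0,1]$ with step $\tau$, and for $c>2$, the chain rule and \eqref{gauss} give
\[
\nu H(\P^\nu|\R^\nu)\ge\nu\sum_kH(\P^\nu_{t_kt_{k+1}}|\R^\nu_{0\tau})\ge\sum_k\frac{\E_{\P^\nu}d(X_{t_k},X_{t_{k+1}})^2}{c\tau}-\frac\nu\tau\log\big(C_c(\nu\tau)^{-n/2}\big).
\]
Let $\nu\to0$, then $c\to2$, and finally $\tau\to0$ along dyadic partitions. We get $A[\P]\le\A(\pi)$.
\end{proof}

\begin{example}[Endpoints given by a map]
In Arnold's setting, $\pi$ is carried by the graph of a measure-preserving map $F$, so that $\I(\pi)=\infty$. Let $\pi_\nu$ have density $p_{\nu^2}(F(x),y)$. By \eqref{gauss}, $W_2(\pi_\nu,\pi)\le C\nu$ and $\I(\pi_\nu)\le n\log\frac1\nu+C$. If the boundary is empty, or smooth and convex, then
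\[
\nu\Hn(\pi_\nu)=\A(\pi)+O\big(\nu\log\tfrac1\nu\big)\qquad(\nu\to0),
\]
uniformly in $F$. This applies to Brenier's example $F(x)=-x$ on the disc \cite{Bre89}.
\end{example}

\subsection{The pressure}

Let $M$ be closed. Fix $\delta\in(0,\frac14)$ and an integer $k>\frac n2+4$. In this section constants may also depend on $\delta$ and $k$. We equip $H^k(M)$ with the norm $\|(1-\Delta)^{k/2}\cdot\|_2$.

Let $\mathcal E_k$ be the space of Lipschitz maps $r:[0,1]\to H^k(M)$ that vanish outside $[\delta,1-\delta]$ and satisfy $\int r_t\,dm=0$. Its norm $\|r\|_k$ is the Lipschitz constant. Denote by $\A(\pi,r)$ and $\Hn(\pi,r)$ the values of the two problems when the constraint $\P_t=m$ is replaced by $\P_t=(1+r_t)m$. Both are convex in $r$. As in \cite{Bre93,Bar20}, the pressure is the multiplier of this constraint.

\begin{definition}[Pressure]
An \emph{inviscid pressure} is a subgradient in $\mathcal E_k^*$ of $\A(\pi,\cdot)$ at $r=0$. A \emph{viscous pressure} is a subgradient in $\mathcal E_k^*$ of $\nu\Hn(\pi,\cdot)$ at $r=0$.
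\end{definition}

\begin{theorem}[Convergence of the pressure]\label{thm-pressure}
Let $M$ be closed, and let $\pi$ be doubly stochastic with $\I(\pi)<\infty$. There is a unique inviscid pressure $\pr$. For each $\nu\in(0,1]$ a viscous pressure exists, and every viscous pressure $\pr_\nu$ satisfies
\[
|\langle\pr_\nu-\pr,r\rangle|\le C\sqrt\nu\,\big(1+\I(\pi)\big)\,\|r\|_{k+2},\qquad r\in\mathcal E_{k+2}.
\]
\end{theorem}

\begin{proof}
Choose $\e_0\in(0,1]$ so that $\|r\|_k\le\e_0$ implies $|r|\le\frac12$ everywhere.

\emph{The inviscid pressure.} We follow Brenier's argument \cite{Bre93}. Let $\|r\|_k\le1$ and $|\e|\le\e_0$. Put $w_t=-\nabla\Delta^{-1}r_t$ and $w^\e_t=w_t/(1+\e r_t)$. Define diffeomorphisms by $\pt_\e\Phi^\e_t=w^\e_t\circ\Phi_t^\e$ and $\Phi^0_t=\mathrm{id}$. The continuity equation in the variable $\e$ shows that $\Phi^\e_t$ maps $m$ to $(1+\e r_t)m$. Also $\Phi_t^\e=\mathrm{id}$ for $t\notin[\delta,1-\delta]$.

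Let the law of $\gamma$ solve Brenier's problem, and set $\gamma^\e_t=\Phi^\e_t(\gamma_t)$. For almost every $t$,
\[
\frac D{d\e}\dot\gamma^\e=\pt_tw^\e+\nabla_{\dot\gamma^\e}w^\e.
\]
The fields $w^\e$, $\pt_tw^\e$ and their $\e$-derivatives are uniformly bounded in $C^2(M)$. Hence $|\dot\gamma^\e|\le C(1+|\dot\gamma|)$ and $\big|\pt_\e^2|\dot\gamma^\e|^2\big|\le C(1+|\dot\gamma|^2)$. Taylor's formula gives
\begin{equation}\label{touch}
\A(\pi,\e r)\le\A(\pi)+\e\langle\pr,r\rangle+C\e^2,\qquad
\langle\pr,r\rangle:=\E\int_0^1\langle\dot\gamma,\pt_tw+\nabla_{\dot\gamma}w\rangle\,dt.
\end{equation}
The functional $\pr$ is linear and continuous. Since $\A(\pi,\cdot)$ is convex, \eqref{touch} implies that $\pr$ is its unique subgradient at $0$.

\emph{Existence of a viscous pressure.} Let $\|r\|_k\le\e_0$. Take a solution of Brenier's problem with endpoints $m\otimes m$, rescaled to $[0,\delta]$. For $t\le\delta$ put
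\[
\rho^x_t=\E\big[p_{\nu t}(\gamma_t,\cdot)\,\big|\,\gamma_0=x\big].
\]
For almost every $x$, this curve joins $\delta_x$ to $m$, and $\int\rho^x_t\,dm(x)=m$. By Lemma \ref{lem-track} and convexity, its action is at most $C\,\E[A[\gamma]\mid\gamma_0=x]/\nu$.

Continue the curve on $[\delta,\frac12]$ by $1+r_t$. This adds at most $C/\nu$ to the action, by Lemma \ref{lem-source}. Make the same construction from $y$, with $r_{1-t}$ in place of $r_t$. Proposition \ref{prop-glue} then gives
\[
0\le\nu\Hn(\pi,r)\le C+\nu\I(\pi)\qquad\text{for }\|r\|_k\le\e_0.
\]
A convex function that is bounded near $0$ has a subgradient there. Moreover, each such subgradient $\pr_\nu$ has norm at most $C(1+\I(\pi))$.

\emph{The rate.} Let $\|r\|_{k+2}\le1$ and $r^\nu_t=T_{\nu\theta(t)}r_t$. Differentiating in $t$ shows that $\|r^\nu-r\|_k\le C\nu$. Apply Proposition \ref{prop-upper} to a minimizer for $\A(\pi,\e r)$. The resulting path measure has marginals $1+\e r_t^\nu$. Subtract the lower bound of Theorem \ref{thm-main}. The logarithmic terms cancel, and \eqref{touch} gives
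\[
\e\langle\pr_\nu,r^\nu\rangle\le\nu\Hn(\pi,\e r^\nu)-\nu\Hn(\pi)\le\e\langle\pr,r\rangle+C\e^2+C\nu\big(1+\I(\pi)\big).
\]
Choose $\e=\pm\e_0\sqrt\nu$. Finally, $|\langle\pr_\nu,r^\nu-r\rangle|\le C\nu(1+\I(\pi))$ by the preceding step.
\end{proof}

\begin{remark}
(i). We do not prove that the viscous pressure is unique or that it is a function. We also do not know whether the rate $\sqrt\nu$ is optimal.

(ii). The loss $\nu^{-1/2}$ in Theorem \ref{thm-main} for a nonconvex boundary comes only from the local time in \eqref{damped}. Whether it can be removed is left open. For a boundary that is merely Lipschitz, we have existence, Shnirelman's inequality and the lower bound, but no matching upper bound.
\end{remark}

\begin{appendices}

\section{Duality and superposition}\label{app}

\begin{lemma}\label{app-ent}
Let $(\mu_t)_{t\in[0,1]}$ be a weakly continuous curve of probability measures, and let $\pi$ be a probability measure on $M\times M$. Suppose that
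\[
\int\phi\,d\pi+\sum_k\int F_k\,d\mu_{t_k}-\log\E_{\R^\nu}e^{\phi(X_0,X_1)+\sum_kF_k(X_{t_k})}\le c
\]
for all finite families of times $t_k\in(0,1)\setminus\{\frac12\}$ and all continuous $\phi,F_k$. Then there is $\P$ with $\P_{01}=\pi$, $\P_t=\mu_t$ for all $t$, and $H(\P|\R^\nu)\le c$.
\end{lemma}

\begin{proof}
Fix the times. The minimum of $H(\P|\R^\nu)$ given $(\P_{01},(\P_{t_k})_k)$ is a convex function of these marginals. It is weakly lower semicontinuous, because the sublevel sets of $H(\cdot|\R^\nu)$ are compact. By the Gibbs variational principle, its conjugate is the logarithmic term above. The Fenchel--Moreau theorem therefore gives a measure of entropy at most $c$ that satisfies these finitely many constraints.

The sets of such measures are compact and have the finite intersection property. An element of their intersection has the required marginals at all times, by continuity.
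\end{proof}

\begin{lemma}\label{app-dens}
For doubly stochastic $\pi$ and $\Lambda>0$,
\[
\min\{A[\eta]:\eta_{01}=\pi,\ \bar\eta\le\Lambda m\}=\sup_{q\in C(M),\ q\ge0}\Big(\int c_q\,d\pi-\Lambda\int q\,dm\Big),
\]
where the minimum of the empty set is $+\infty$.
\end{lemma}

\begin{proof}
For a signed measure $\mu$, let $\Psi(\mu)=\min\{A[\eta]:\eta_{01}=\pi,\ \bar\eta\le\mu\}$. This function is proper and convex. It is weakly lower semicontinuous, because the sublevel sets of $A$ are compact.

Its conjugate at $-q$ is $+\infty$ unless $q\ge0$. For $q\ge0$, the conjugate is $-\min_\eta(A[\eta]+\int q\,d\bar\eta)$. This equals $-\int c_q\,d\pi$, by a measurable selection of minimizing paths. Apply the Fenchel--Moreau theorem at $\mu=\Lambda m$.
\end{proof}

The last lemma is Lisini's superposition principle \cite{Lis07} with a parameter.

\begin{lemma}\label{app-sup}
Let $\sigma_t(da,dx)=m(da)\rho^a_t(dx)$ be a weakly continuous curve of probability measures on $M\times M$, indexed by a compact interval. Suppose that for each dyadic partition of the interval, with step $\tau$,
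\[
\sum_k\int\frac{W_2^2(\rho^a_{t_k},\rho^a_{t_{k+1}})}{2\tau}\,dm(a)\le E.
\]
Then there is a random pair $(a,\omega)$, with $\omega$ a continuous path, such that $(a,\omega_t)\sim\sigma_t$ for all $t$ and $\E A[\omega]\le E$. In particular this applies when $\rho^a_t$ does not depend on $a$.
\end{lemma}

\begin{proof}
For each partition, select optimal plans between consecutive measures, measurably in $a$ \cite[Corollary 5.22]{Vil09}. Glue these plans and interpolate by measurably chosen geodesics. The resulting pair has the correct law at the times of the partition, and its mean action is at most $E$.

These laws are tight. A limit point has mean action at most $E$ and the correct law at all dyadic times. By continuity it has the correct law at all times.
\end{proof}

\end{appendices}

\end{document}
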